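\documentclass[oneside]{amsart}
\usepackage{mathtools, amssymb, amsthm, enumitem, geometry, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainresult*}{Main result}
\newtheorem*{auxresult*}{Auxiliary result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\D}{\,\mathrm d}
\newcommand{\ds}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\cpl}{\mathrm{Cpl}}
\newcommand{\cplbc}{\mathrm{Cpl}_{\mathrm{bc}}}
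\newcommand{\kr}{\mathrm{KR}}
\numberwithin{equation}{section}

\title{Bicausal optimal transport for SDEs with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the bicausal optimal transport problem between the laws of two scalar stochastic differential equations (SDEs) whose coefficients are Borel functions of time and space. If each equation has a unique strong solution from its given initial value, then the synchronous coupling is optimal. No continuity, growth or non-degeneracy condition is needed. If only uniqueness in law holds, we construct an optimal coupling that is still driven by a single Brownian motion. This coupling is Markov, it is optimal for submodular costs on path space, and it is the only optimiser for the adapted $p$-Wasserstein distance when $p>1$ and the distance is finite. We also show that submodularity of the cost is necessary, and that optimality can fail for a Markov strong solution of an equation without uniqueness.
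\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

When two stochastic models are proposed for the same phenomenon, one would like a measure of their discrepancy that controls the values of optimisation problems and can be computed. Adapted Wasserstein distances have the first property \cite{BBBE,HR}, and they become easy to compute once an optimal coupling is known. In this paper we find that coupling for scalar stochastic differential equations (SDEs), without any regularity assumption on the coefficients.

Fix $T\in(0,\infty)$ and consider the equations
\begin{align}
\ds X_t&=b_t(X_t)\D t+\sigma_t(X_t)\D W_t, & X_0&=x_0,\label{eq:sde}\\
\ds Y_t&=\bar b_t(Y_t)\D t+\bar\sigma_t(Y_t)\D \bar W_t, & Y_0&=y_0,\label{eq:sde-bar}
\end{align}
where $x_0,y_0\in\R$, the functions $b,\bar b\colon[0,T]\times\R\to\R$ and $\sigma,\bar\sigma\colon[0,T]\times\R\to[0,\infty)$ are Borel, and $W,\bar W$ are Brownian motions. If $\mu,\nu$ are laws of solutions and $p\ge1$, their adapted Wasserstein distance is given by
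\begin{equation}\label{eq:aw}
\AW_p^p(\mu,\nu)\coloneqq\inf_{\pi\in\cplbc(\mu,\nu)}\E^\pi\biggl[\int_0^T|X_t-Y_t|^p\D t\biggr].
\end{equation}
The infimum runs over the bicausal couplings, under which the past of either process gives no additional information about the future of the other. A coupling is called synchronous if it arises from solving both equations with $W=\bar W$.

Optimality of the synchronous coupling was proved by Bion-Nadal and Talay \cite{BT} for smooth coefficients and $p=2$, and by Backhoff-Veraguas, K\"allblad and Robinson \cite{BKR} for continuous time-homogeneous coefficients with linear growth and pathwise uniqueness. Hitz and Robinson \cite[Theorem 6.1]{HR} allow time dependence in the latter class and add two further classes:
\begin{enumerate}[label=(\arabic*)]
\item piecewise regular drift of at most exponential growth, with Lipschitz diffusion that does not vanish where the drift jumps;
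\item bounded measurable drift, with bounded, uniformly non-degenerate diffusion that is H\"older continuous of order at least $1/2$.
\end{enumerate}
They leave open whether optimality holds for other one-dimensional Markovian coefficients. Recently, Jiang and Lim \cite[Section 6]{JL} proved optimality for fractional SDEs and submodular costs on path space. By approximation, they also treat It\^o equations with pathwise uniqueness, under conditions that allow in particular for bounded measurable coefficients with $\sigma$ bounded away from zero.

We show that no condition on the coefficients is needed beyond well-posedness, and that weak well-posedness is enough. The precise statement is Theorem \ref{thm:main}.

\begin{mainresult*}
Suppose that each of \eqref{eq:sde} and \eqref{eq:sde-bar} has a weak solution that is unique in law. Then there is a synchronous bicausal coupling that is optimal for every $\AW_p$ and, more generally, for submodular costs. It is the only optimiser in \eqref{eq:aw} if $p>1$ and the distance is finite. In particular, if both equations have unique strong solutions, then the synchronous coupling is optimal.
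\end{mainresult*}

Uniqueness is only required from the given initial value at time zero, and it may be replaced by the strong Markov property of the chosen solution. Along the way we prove a result that does not involve any equation.

\begin{auxresult*}
For any two real-valued continuous strong Markov processes with deterministic initial values, the Knothe--Rosenblatt rearrangements along a partition of $[0,T]$ converge, as the mesh vanishes, to a Markov coupling that is optimal among bicausal couplings.
\end{auxresult*}

The proofs in \cite{BKR,HR,JL} approximate the equation by a monotone numerical scheme, and their conditions on the coefficients serve to make the approximations converge. Like \cite{BKR}, we rely on the discrete-time optimality of the Knothe--Rosenblatt rearrangement \cite{Ru,BBLZ}. However, we apply it to the exact transition kernels, which we show to be stochastically increasing under uniqueness in law. The marginal laws then never change, so passing to the limit requires no regularity. It remains to identify the limit. For most times, a short increment of an It\^o process is conditionally almost Gaussian, and the monotone coupling of two Gaussian laws is linear. We deduce from this that the limit is driven by one Brownian motion.

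Limits of iterated quantile couplings have been used before for other purposes. Boubel and Juillet \cite{BJ} use them to construct a Markov process with prescribed marginals. B\'erard and Fr\'enais \cite{BF} use them to couple copies of one stochastically monotone Feller process in a way that is maximal for the supermodular order. Section \ref{sec:kr} is close in spirit to the latter work, but concerns two different processes, which need not be Feller or time-homogeneous.

Finally, we examine the hypotheses. A continuous cost of polynomial growth for which the synchronous coupling is always optimal must be submodular. Without uniqueness, optimality can fail even for a strong solution that is Markov. For path-dependent and for multi-dimensional equations, counterexamples are already known \cite[Section 5]{BKR}.

\subsection{Structure of the article}
Section \ref{sec:ot} contains the definitions, and Section \ref{sec:prelim} states four lemmas that are proved in Appendix \ref{app}. In Section \ref{sec:kr} we construct the optimal coupling for stochastically increasing Markov processes and prove its uniqueness. In Section \ref{sec:sde} we show that this construction applies to SDEs and gives a synchronous coupling. The main theorem follows in Section \ref{sec:main}, and Section \ref{sec:sharp} is devoted to counterexamples.

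\section{Optimal transport between stochastic processes}\label{sec:ot}

Let $\Omega=C([0,T],\R)$ with the uniform norm $\|\cdot\|$. We write $X$ for the canonical process on $\Omega$ and $(X,Y)$ for that on $\Omega\times\Omega$. The natural filtrations are $\F^X$ and $\F^Y$, and $\F_t\coloneqq\F^X_t\vee\F^Y_t$. Stochastic integrals are taken in the usual augmentation of the filtration at hand. The word \emph{increasing} is meant in the weak sense, $\Rb\coloneqq[-\infty,\infty]$, and $F_\alpha^{-1}$ is the left-continuous quantile function of a law $\alpha$ on $\R$. The set $\cpl(\mu,\nu)$ of couplings of two laws is compact for weak convergence. For a law $\pi$ on $\Omega\times\Omega$, we let $\pi_t$ denote the law of $(X_t,Y_t)$.

\subsection{Bicausal optimal transport}

\begin{definition}[bicausal coupling]
Let $\mu,\nu$ be laws on $\Omega$. A coupling $\pi\in\cpl(\mu,\nu)$ is \emph{bicausal at time $t$} if, for all bounded Borel $G\colon\Omega\to\R$,
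\[
\E^\pi[G(X)\mid\F_t]=\E^\pi[G(X)\mid\F^X_t]\quad\text{and}\quad\E^\pi[G(Y)\mid\F_t]=\E^\pi[G(Y)\mid\F^Y_t].
\]
The set $\cplbc(\mu,\nu)$ consists of the couplings that are bicausal at every $t\in[0,T]$.
\end{definition}

This is the conditional independence condition used in \cite{BKR,HR}. For a cost $C$ on $\Omega\times\Omega$, the bicausal optimal transport problem is
\begin{equation}\label{eq:bcot}\tag{BCOT}
V_C(\mu,\nu)\coloneqq\inf_{\pi\in\cplbc(\mu,\nu)}\E^\pi[C(X,Y)].
\end{equation}
We call a real function $C$ on a product of two partially ordered sets \emph{submodular} if
\begin{equation}\label{eq:submodular}
C(x,y)+C(x',y')\le C(x,y')+C(x',y)\quad\text{whenever } x\preceq x',\ y\preceq y'.
\end{equation}
We order $\Rb{}^k$ coordinatewise. On $\Omega$, we write $\omega\preceq\omega'$ if $\omega_0=\omega'_0$ and $\omega_t\le\omega'_t$ for all $t$.

\begin{assumption}\label{ass:cost}
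The cost $C$ is of one of the following types.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $C$ is continuous and submodular, and $|C(\omega,\bar\omega)|\le K(1+\|\omega\|^p+\|\bar\omega\|^p)$ for some $K,p\ge0$ such that $\|\cdot\|^p$ is integrable under $\mu$ and $\nu$.
\item\label{C2} $C(\omega,\bar\omega)=\int_0^Tc_t(\omega_t,\bar\omega_t)\D t$, where $c$ is Borel, each $c_t$ is submodular, and $|c_t(x,y)|\le f_t(x)+g_t(y)$ for Borel $f,g\colon[0,T]\times\R\to[0,\infty)$ with $\E^\mu\int_0^Tf_t(X_t)\D t$ and $\E^\nu\int_0^Tg_t(Y_t)\D t$ finite.
\item\label{C3} $C(\omega,\bar\omega)=\int_0^T|\omega_t-\bar\omega_t|^p\D t$ for some $p\ge1$. Here no moments are assumed and the value may be infinite.
\end{enumerate}
\end{assumption}

\begin{remark}
Costs of type \ref{C1} are considered in \cite{JL}, and type \ref{C2} contains the continuous running costs of \cite{HR}. In \cite[Section 2.2]{HR}, condition \eqref{eq:submodular} is printed with the opposite inequality. The direction given here is the one that $|x-y|^p$ satisfies and that minimisation requires: for $c(x,y)=xy$ and two Brownian motions, the synchronous coupling maximises the cost. We read the results of \cite{HR} with this sign.
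\end{remark}

\begin{definition}[stochastically increasing law]\label{def:M}
Let $\M$ be the set of laws $\mu$ on $\Omega$ with deterministic initial value such that, for all $s<t$, there are a Borel probability kernel $P_{s,t}$ on $\R$ and a Borel set $D_{s,t}\subseteq\R$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\mu(X_t\in\cdot\mid\F^X_s)=P_{s,t}(X_s,\cdot)$ and $X_s\in D_{s,t}$, $\mu$-almost surely;
\item $x\mapsto P_{s,t}(x,(z,\infty))$ is increasing on $D_{s,t}$, for every $z\in\R$.
\end{enumerate}
\end{definition}

\begin{definition}[strong Markov law]
A law $\mu$ on $\Omega$ is \emph{strong Markov} if, for every $t\in[0,T]$, there is a Borel probability kernel $(r,x)\mapsto P_{r,t}(x,\cdot)$ from $[0,t]\times\R$ to $\R$ such that $\mu(X_t\in\cdot\mid\F^X_\tau)=P_{\tau,t}(X_\tau,\cdot)$ almost surely, for all $\F^X$-stopping times $\tau\le t$.
\end{definition}

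\subsection{Synchronous couplings}
A \emph{weak solution} of \eqref{eq:sde} consists of a Brownian motion $W$ and a continuous adapted process $X$ on a filtered probability space, such that $\int_0^T(|b_t|+\sigma_t^2)(X_t)\D t<\infty$ and \eqref{eq:sde} holds, almost surely. Uniqueness in law and pathwise uniqueness always refer to solutions started from $x_0$ at time zero. By a \emph{unique strong solution} we mean that weak existence and pathwise uniqueness hold.

\begin{definition}[synchronous coupling]
Let $\mu,\nu$ be laws of weak solutions of \eqref{eq:sde} and \eqref{eq:sde-bar}. A coupling of $\mu$ and $\nu$ is \emph{synchronous} if it is the joint law of solutions of the two equations on one filtered probability space, with $W=\bar W$.
\end{definition}

In the absence of pathwise uniqueness there may be several synchronous couplings.

\section{Preliminary results}\label{sec:prelim}

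The first lemma is standard; cf.\ \cite[Lemma 3.1]{JL}. It allows us to pass to the limit in functionals that are only measurable.

\begin{lemma}\label{lem:fixed}
If $\pi^n\to\pi$ weakly in $\cpl(\mu,\nu)$, then $\E^{\pi^n}[G(X)H(Y)]\to\E^\pi[G(X)H(Y)]$ for all $G\in L^2(\mu)$ and $H\in L^2(\nu)$.
\end{lemma}

For laws $\alpha,\beta$ on $\R$ and $\gamma,\gamma'\in\cpl(\alpha,\beta)$, write $\gamma\le\gamma'$ if $\gamma(Q)\le\gamma'(Q)$ for all quadrants $Q=(z,\infty)\times(\bar z,\infty)$. The next lemma is a form of the classical Hoeffding--Fr\'echet inequality \cite{CSS,Tchen}. We include a proof because we need it for discontinuous costs.

\begin{lemma}\label{lem:frechet}
Let $\gamma,\gamma'\in\cpl(\alpha,\beta)$.
\begin{enumerate}[label=(\roman*)]
\item If $U$ is uniform on $(0,1)$, then $\gamma\le\Law(F_\alpha^{-1}(U),F_\beta^{-1}(U))$.
\item Let $c$ be Borel and submodular with $|c(x,y)|\le f(x)+g(y)$, for real-valued $f\in L^1(\alpha)$ and $g\in L^1(\beta)$. If $\gamma\le\gamma'$, then $\int c\D\gamma'\le\int c\D\gamma$.
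\item If $\gamma\le\gamma'$ and $p\ge1$, then $\int|x-y|^p\D\gamma'\le\int|x-y|^p\D\gamma$. If moreover $p>1$ and the two integrals are equal and finite, then $\gamma=\gamma'$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:ae}
Let $m$ be a law on $\R$ and let $g\colon\R\to\R$ be Borel. If $g(x)\le g(x')$ for $m\otimes m$-almost every $(x,x')$ with $x<x'$, then $g$ is increasing on a Borel set of full $m$-measure.
\end{lemma}

Now let $(\Pi_n)$ be partitions of $[0,T]$ with mesh $|\Pi_n|\to0$. We denote the points of $\Pi_n$ by $t_k$, suppressing $n$. The \emph{normalised increments} of a process $Z$ are
\[
\delta_nZ(t)\coloneqq\frac{Z_{t_{k+1}}-Z_{t_k}}{\sqrt{t_{k+1}-t_k}},\qquad t\in[t_k,t_{k+1}).
\]

\begin{lemma}\label{lem:increments}
On a filtered probability space, let $B$ be a Brownian motion and $A$ a continuous process of finite variation. Let $\theta\ge0$ be progressive for a subfiltration $\mathcal H$, with $\int_0^T\theta_t^2\D t<\infty$ almost surely, and set $Z=A+\int_0^\cdot\theta\D B$.
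\begin{enumerate}[label=(\roman*)]
\item There are processes $\theta^n\ge0$, equal on each $[t_k,t_{k+1})$ to an $\mathcal H_{t_k}$-measurable random variable, such that $\int_0^T|\theta^n_t-\theta_t|^2\D t\to0$ in probability. If $\theta\le1$, we can take $\theta^n\le1$.
\item Both $\delta_nZ-\theta^n\delta_nB$ and $\delta_nZ-\theta\,\delta_nB$ tend to zero in $\ds t\otimes\P$-measure.
\end{enumerate}
\end{lemma}

\section{A Knothe--Rosenblatt coupling in continuous time}\label{sec:kr}

Throughout this section, $\mu,\nu\in\M$ have initial values $x_0,y_0$. Objects associated with $\nu$ carry a bar.

\subsection{Discretisation with exact marginals}\label{sec:discrete}
For $s<t$, $x\in\Rb$ and $u\in(0,1)$, set
\[
q_{s,t}(x,u)\coloneqq\sup\bigl\{F^{-1}_{P_{s,t}(x',\cdot)}(u):x'\in D_{s,t},\ x'\le x\bigr\}\in\Rb,
\]
with $\sup\emptyset=-\infty$. This function is increasing in both arguments and left-continuous in $u$, and hence Borel. For $x\in D_{s,t}$, it is the quantile function of $P_{s,t}(x,\cdot)$.

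Fix a partition $\Pi=\{0=t_0<\dots<t_N=T\}$ and abbreviate $q_k=q_{t_k,t_{k+1}}$. We construct a pair of processes one interval at a time, starting from $(x_0,y_0)$. Given the paths up to time $t_k$, draw an independent uniform random variable $U_{k+1}$ and set
\begin{equation}\label{eq:chain}
X_{t_{k+1}}=q_k(X_{t_k},U_{k+1}),\qquad Y_{t_{k+1}}=\bar q_k(Y_{t_k},U_{k+1}).
\end{equation}
Then, using further independent randomness, sample $X|_{[t_k,t_{k+1}]}$ from its conditional law under $\mu$ given $X|_{[0,t_k]}$ and $X_{t_{k+1}}$, and do the same for $Y$ with $\nu$. Let $\P^\Pi$ be the underlying probability measure and $\pi^\Pi$ the law of $(X,Y)$. On the grid, $\pi^\Pi$ is the Knothe--Rosenblatt rearrangement.

Let $\G_k$ be the sigma-algebra generated by the first $k$ steps. By construction, the conditional law of $X|_{[t_k,t_{k+1}]}$ given $\G_k$ is its conditional law under $\mu$ given $X|_{[0,t_k]}$. Iterating, and arguing in the same way for $Y$, we get
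\begin{equation}\label{eq:grid}
\P^\Pi(X\in\cdot\mid\G_k)=\mu(\,\cdot\mid\F^X_{t_k}),\qquad\P^\Pi(Y\in\cdot\mid\G_k)=\nu(\,\cdot\mid\F^Y_{t_k}).
\end{equation}
Thus $\pi^\Pi\in\cpl(\mu,\nu)$, and $\pi^\Pi$ is bicausal at every point of $\Pi$.

The following lemma is the dynamic programming argument of \cite{Ru,BBLZ,BKR}, for Borel path-dependent costs. Write $\mathbf X_k=(X_{t_1},\dots,X_{t_k})$ and $\mathbf Y_k=(Y_{t_1},\dots,Y_{t_k})$.

\begin{lemma}\label{lem:dp}
Let $m\le N$ and let $v_m\colon\Rb{}^m\times\Rb{}^m\to\R$ be bounded, Borel and submodular. For $k=m-1,\dots,0$ and $x,y\in\Rb{}^k$, define
\[
v_k(x,y)\coloneqq\int_0^1v_{k+1}\bigl((x,q_k(x_k,u)),(y,\bar q_k(y_k,u))\bigr)\D u,
\]
so that $v_0$ is a constant. Then each $v_k$ is bounded, Borel and submodular. The process $(v_k(\mathbf X_k,\mathbf Y_k))_{k=0}^m$ is an $(\F_{t_k})$-submartingale under every $\pi\in\cplbc(\mu,\nu)$, and a martingale under $\pi^\Pi$.
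\end{lemma}

\begin{proof}
For each $u$, the maps $x\mapsto(x,q_k(x_k,u))$ and $y\mapsto(y,\bar q_k(y_k,u))$ preserve the order. The first claim follows by backward induction.

Under $\pi\in\cplbc(\mu,\nu)$, the conditional law of $(X_{t_{k+1}},Y_{t_{k+1}})$ given $\F_{t_k}$ is almost surely a coupling of $P_{t_k,t_{k+1}}(X_{t_k},\cdot)$ and $\bar P_{t_k,t_{k+1}}(Y_{t_k},\cdot)$. These laws have quantile functions $q_k(X_{t_k},\cdot)$ and $\bar q_k(Y_{t_k},\cdot)$. Applying Lemma \ref{lem:frechet}(i) and (ii) to the function $(z,\bar z)\mapsto v_{k+1}((\mathbf X_k,z),(\mathbf Y_k,\bar z))$ gives
\[
\E^\pi[v_{k+1}(\mathbf X_{k+1},\mathbf Y_{k+1})\mid\F_{t_k}]\ge v_k(\mathbf X_k,\mathbf Y_k).
\]
Under $\pi^\Pi$ we have equality, by \eqref{eq:chain}.
\end{proof}

\subsection{Convergence and optimality}

\begin{theorem}\label{thm:kr}
Let $\mu,\nu\in\M$. As $|\Pi|\to0$, the couplings $\pi^\Pi$ converge weakly to a coupling $\pi^\kr\in\cplbc(\mu,\nu)$. We have $\pi_t\le\pi^\kr_t$ for all $\pi\in\cplbc(\mu,\nu)$ and $t\in[0,T]$, and $\pi^\kr$ attains $V_C(\mu,\nu)$ for every cost satisfying Assumption \ref{ass:cost}.
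\end{theorem}

\begin{proof}
Suppose that $|\Pi_n|\to0$ and that $\pi^n\coloneqq\pi^{\Pi_n}$ converges to some $\pi^*\in\cpl(\mu,\nu)$.

We first show that $\pi^*$ is bicausal. There is nothing to check at time zero, so fix $0\le r<t\le T$. Let $G$ be bounded and Borel, and let $G_t$ be a bounded version of $\E^\mu[G\mid\F^X_t]$. Let $H,\bar H$ be bounded Borel functions of the path up to time $r$. For large $n$, there is a point $s\in\Pi_n\cap[r,t]$, and bicausality at $s$ gives $\E^{\pi^n}[(G-G_t)(X)\mid\F_s]=0$. Hence
\[
\E^{\pi^n}\bigl[(G-G_t)(X)H(X)\bar H(Y)\bigr]=0,
\]
and the same holds under $\pi^*$ by Lemma \ref{lem:fixed}. Since paths are continuous, $\F_t$ is generated by $\bigcup_{r<t}\F_r$. A monotone class argument now gives $\E^{\pi^*}[G(X)\mid\F_t]=G_t(X)$. The argument for $Y$ is symmetric.

Next, let $\pi\in\cplbc(\mu,\nu)$ and let $C$ be of type \ref{C1}. Write $I_n$ for piecewise linear interpolation along $\Pi_n$, and $\kappa_R(x)=(-R)\vee x\wedge R$. Both operations preserve the order. Therefore $C(I_n\kappa_Rx,I_n\kappa_Ry)$ is a bounded submodular function of the grid values $x,y\in\Rb{}^N$, the initial values being held fixed. Applying Lemma \ref{lem:dp} and letting $R\to\infty$ by dominated convergence, we find
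\[
\E^{\pi^n}[C(I_nX,I_nY)]\le\E^\pi[C(I_nX,I_nY)].
\]
The marginals of $\pi^n$ do not depend on $n$. Thus $\|I_nX-X\|+\|I_nY-Y\|\to0$ in $\pi^n$-probability, and the laws of $C(I_nX,I_nY)$ under $\pi^n$ are uniformly integrable. Using dominated convergence on the right-hand side, we conclude that
\begin{equation}\label{eq:values}
\lim_{n\to\infty}\E^{\pi^n}[C(I_nX,I_nY)]=\E^{\pi^*}[C(X,Y)]\le\E^\pi[C(X,Y)].
\end{equation}

Now take $C(\omega,\bar\omega)=-\prod_{i=1}^jf_i(\omega_{s_i})g_i(\bar\omega_{s_i})$, with $f_i,g_i\colon\R\to[0,1]$ continuous and increasing. This cost is of type \ref{C1} with $p=0$. Letting $f_i,g_i$ increase to indicators of open half-lines, we see that $\pi^*$ maximises over $\cplbc(\mu,\nu)$ the probability of every event
\[
\{X_{s_i}>z_i\text{ and }Y_{s_i}>\bar z_i\text{ for }i=1,\dots,j\}.
\]
These probabilities determine a law on $\Omega\times\Omega$. Hence all limit points $\pi^*$ coincide, and compactness of $\cpl(\mu,\nu)$ gives the convergence. The case $j=1$ shows that $\pi_t\le\pi_t^\kr$. Optimality for costs of types \ref{C2} and \ref{C3} follows by applying Lemma \ref{lem:frechet}(ii) and (iii) at almost every $t$ and integrating.
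\end{proof}

\subsection{Uniqueness of the optimiser}
The cost in \eqref{eq:aw} depends on $\pi$ only through the laws $\pi_t$. Nevertheless, it singles out one coupling.

\begin{theorem}\label{thm:unique}
Let $\mu,\nu\in\M$. Then $(X,Y)$ is a Markov process under $\pi^\kr$, and $\pi^\kr$ is the only $\pi\in\cplbc(\mu,\nu)$ with $\pi_t=\pi^\kr_t$ for all $t$. If $p>1$ and $\AW_p(\mu,\nu)<\infty$, then $\pi^\kr$ is the only optimiser in \eqref{eq:aw}.
\end{theorem}

\begin{proof}
Let $\pi\in\cplbc(\mu,\nu)$ satisfy $\pi_t=\pi_t^\kr$ for all $t$. Fix $0<s<t$ and $\phi=\one_{(z,\infty]\times(\bar z,\infty]}$, and choose partitions $\Pi_n$ that contain $s$ and $t$, with $|\Pi_n|\to0$. Write $s=t_k$ and $t=t_m$, and apply Lemma \ref{lem:dp} to $v_m(x,y)=-\phi(x_m,y_m)$. Then $v_k(x,y)=-\psi_n(x_k,y_k)$ for a function $\psi_n$ that does not depend on $\pi$, and the lemma gives
\[
\E^\pi[\phi(X_t,Y_t)\mid\F_s]\le\psi_n(X_s,Y_s),\qquad
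\E^\pi[\psi_n(X_s,Y_s)]\le-v_0=\E^{\pi^{\Pi_n}}[\phi(X_t,Y_t)].
\]
By Theorem \ref{thm:kr} and Lemma \ref{lem:fixed}, the last expectation tends to $\int\phi\D\pi_t^\kr=\E^\pi[\phi(X_t,Y_t)]$. Hence the gap in the first inequality tends to zero in $L^1(\pi)$. Since $\pi_s=\pi^\kr_s$, it follows that $\psi_n$ converges in $L^1(\pi_s^\kr)$ to a function $\psi$ that does not depend on $\pi$, and that
\[
\E^\pi[\phi(X_t,Y_t)\mid\F_s]=\psi(X_s,Y_s).
\]
This applies in particular to $\pi=\pi^\kr$. As quadrants determine laws on $\R^2$, the process $(X,Y)$ is Markov under both $\pi$ and $\pi^\kr$, with the same one-time marginals and the same transition kernels. Thus $\pi=\pi^\kr$.

Finally, let $\pi$ be optimal in \eqref{eq:aw}, with $p>1$ and finite value. By Theorem \ref{thm:kr} and Lemma \ref{lem:frechet}(iii), $\pi_t=\pi_t^\kr$ for almost every $t$, and then for every $t$ by continuity of the paths. Hence $\pi=\pi^\kr$.
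\end{proof}

\section{SDEs with measurable coefficients}\label{sec:sde}

We now show that laws of SDEs belong to $\M$, and that $\pi^\kr$ is synchronous.

\subsection{Stochastic monotonicity}
Exchanging two independent copies of a process when they meet is a classical way to prove monotonicity; see Hobson \cite{Hobson} and, for strong Markov processes, Lowther \cite{Lowther}. We check that uniqueness in law from a single starting point suffices.

\begin{proposition}\label{prop:monotone}
A law $\mu$ on $\Omega$ with deterministic initial value belongs to $\M$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\mu$ is the law of a weak solution of \eqref{eq:sde}, and uniqueness in law holds;
\item $\mu$ is strong Markov.
\end{enumerate}
\end{proposition}

\begin{proof}
Given two weak solutions $(X,W)$, $(X',W')$ and a possibly random time $\rho$, we use the notation
\begin{equation}\label{eq:paste}
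\tilde X_r=X_{r\wedge\rho}+X'_r-X'_{r\wedge\rho},\qquad\tilde W_r=W_{r\wedge\rho}+W'_r-W'_{r\wedge\rho}.
\end{equation}

We first prove the Markov property in case (a). Fix $s$ and a weak solution $(X,W)$. On an extension of the space, let $(X',W')$ be a copy of $(X,W)$ such that $X'_s=X_s$ and the two pairs are conditionally independent given $X_s$. Take $\rho=s$ in \eqref{eq:paste}. In terms of the natural filtrations of the two pairs, set $\mathcal H_r=\F_r^{X,W}$ for $r<s$, and $\mathcal H_r=\F_s^{X,W}\vee\F_r^{X',W'}$ for $r\ge s$.

Let $r\ge s$, let $H$ and $H'$ be bounded and measurable for $\F_s^{X,W}$ and $\F_r^{X',W'}$, respectively, and let $J$ be a bounded function of the increments of $W'$ after $r$. Since $\E[H\mid X',W']=\E[H\mid X'_s]$, we have
\[
\E[HH'J]=\E\bigl[\E[H\mid X'_s]H'J\bigr]=\E\bigl[\E[H\mid X'_s]H'\bigr]\E[J]=\E[HH']\E[J].
\]
It follows that $\tilde W$ is an $\mathcal H$-Brownian motion. The process $\tilde X$ is $\mathcal H$-adapted and equals $X$ on $[0,s]$ and $X'$ on $[s,T]$, so it solves \eqref{eq:sde} driven by $\tilde W$. Thus $\tilde X$ has law $\mu$. Its past and future are conditionally independent given $\tilde X_s$, and so $\mu$ is Markov.

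We now prove monotonicity in both cases. Fix $s<t$, a transition kernel $P_{s,t}$, a function $f=\one_{(z,\infty)}$, and a Borel set $S\subseteq\{(x,x'):x<x'\}$. Let $X,X'$ be independent with law $\mu$, and define
\[
\tau=\inf\{r\ge s:X_r=X'_r\}\wedge t,\qquad E=\{(X_s,X'_s)\in S,\ X_\tau=X'_\tau\}.
\]
We claim that
\begin{equation}\label{eq:swap}
\E[f(X_t)\one_E]=\E[f(X'_t)\one_E].
\end{equation}

In case (a), realise $X,X'$ as independent weak solutions on a product space. Apply \eqref{eq:paste} with the stopping time $\rho$ that equals $\tau$ on $E$ and $T$ otherwise. By L\'evy's characterisation, $\tilde W$ is a Brownian motion. Since $X_\tau=X'_\tau$ on $E$, the process $\tilde X$ solves \eqref{eq:sde}. Therefore $\E[f(\tilde X_t)]=\E[f(X_t)]$, which is \eqref{eq:swap}.

In case (b), condition on the path of $X'$. Then $\tau$ is an $\F^X$-stopping time and $E\in\F^X_\tau$, so the left-hand side of \eqref{eq:swap} equals $\E[P_{\tau,t}f(X_\tau)\one_E]$. By symmetry, the right-hand side equals $\E[P_{\tau,t}f(X'_\tau)\one_E]$. These agree by the definition of $E$.

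On $\{(X_s,X'_s)\in S\}\setminus E$ the paths do not meet during $[s,t]$, and so $X_t<X'_t$. Writing $m$ for the law of $X_s$, we deduce from \eqref{eq:swap} that
\[
\iint_S\bigl(P_{s,t}f(x')-P_{s,t}f(x)\bigr)\,m(\ds x)\,m(\ds x')=\E\bigl[(f(X'_t)-f(X_t))\one_S(X_s,X'_s)\bigr]\ge0.
\]
Since $S$ is arbitrary, Lemma \ref{lem:ae} shows that $P_{s,t}f$ is increasing on a Borel set of full $m$-measure. Let $D_{s,t}$ be the intersection of these sets over rational $z$. Right-continuity in $z$ then gives Definition \ref{def:M}(ii).
\end{proof}

\subsection{Identification of the limit}
The next result uses nothing about the drift except that it has finite variation.

\begin{theorem}\label{thm:sync}
Let $\mu,\nu\in\M$. Suppose that $X$ is a semimartingale under $\mu$ whose local martingale part $M$ satisfies $\langle M\rangle=\int_0^\cdot\theta_t^2\D t$, for an $\F^X$-progressive process $\theta\ge0$. Suppose that the same holds for $Y$ under $\nu$, with $\bar M$ and $\bar\theta$. Then, on a filtered extension of $(\Omega\times\Omega,\F,\pi^\kr)$, there is a Brownian motion $W$ such that
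\[
M=\int_0^\cdot\theta\D W\quad\text{and}\quad\bar M=\int_0^\cdot\bar\theta\D W.
\]
\end{theorem}

\begin{proof}
Set $\chi=\one_{\{\theta>0\}}$ and $\theta^\dagger=\chi/\theta$, with $0/0=0$. Under $\mu$, define $L=\int_0^\cdot\theta^\dagger\D M$. Then $\langle L\rangle=\int_0^\cdot\chi\D t$, so $L$ is a square-integrable martingale, and
\[
L=\int_0^\cdot\chi\D L,\qquad M=\int_0^\cdot\theta\D L.
\]
By continuity, each $L_t$ is almost surely equal to an $\F^X_t$-measurable function, so $L$ is defined under every coupling. Define $\bar\chi$ and $\bar L$ in the same way. The main task is to show that
\begin{equation}\label{eq:covariance}
\E^{\pi^\kr}[L_T\bar L_T]=\E^{\pi^\kr}\int_0^T\chi_t\bar\chi_t\D t.
\end{equation}
Fix partitions with $|\Pi_n|\to0$. Let $\theta^n,\chi^n$ and $\bar\theta^n,\bar\chi^n$ be the step approximations given by Lemma \ref{lem:increments}(i), for the filtrations $\F^X$ and $\F^Y$, respectively.

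\emph{Step 1: increments under $\mu$.} Extend $(\Omega,\mu)$ by an independent Brownian motion $B'$. Then $B=L+\int_0^\cdot(1-\chi)\D B'$ is a Brownian motion, $M=\int_0^\cdot\theta\D B$, and $L=\int_0^\cdot\chi\D B$. By Lemma \ref{lem:increments}(ii), both $\delta_nL-\chi\,\delta_nB$ and $\theta^\dagger\delta_nX-\chi\,\delta_nB$ tend to zero in measure. Therefore
\begin{equation}\label{eq:L-X}
\delta_nL-\theta^\dagger\delta_nX\to0\quad\text{in $\ds t\otimes\mu$-measure}.
\end{equation}

For $t\in[t_k,t_{k+1})$, let $\alpha_n(t)$ be the conditional law of $\delta_nX(t)$ given $\F^X_{t_k}$. The corresponding conditional law of $\theta^n_t\delta_nB(t)$ is $\mathcal N(0,(\theta^n_t)^2)$. Let $d$ be the $1$-Wasserstein distance for the metric $|x-y|\wedge1$, which metrises weak convergence. By Lemma \ref{lem:increments}(ii),
\[
\E^\mu\int_0^Td\bigl(\alpha_n(t),\mathcal N(0,(\theta_t^n)^2)\bigr)\D t\le\E\int_0^T|\delta_nX-\theta^n\delta_nB|\wedge1\D t\to0.
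\]
Thus every subsequence has a further subsequence along which, $\ds t\otimes\mu$-almost everywhere, $\theta^n_t\to\theta_t$ and $\alpha_n(t)\to\mathcal N(0,\theta_t^2)$ weakly. Weak convergence implies almost everywhere convergence of quantile functions. With $\Phi$ the standard normal distribution function, bounded convergence therefore gives, along the whole sequence,
\begin{equation}\label{eq:quantile}
\E^\mu\int_0^T\!\!\int_0^1\bigl|F^{-1}_{\alpha_n(t)}(u)-\theta^n_t\Phi^{-1}(u)\bigr|\wedge1\D u\D t\to0.
\end{equation}

\emph{Step 2: proof of \eqref{eq:covariance}.} Let $\E_n$ denote expectation under the measure $\P^{\Pi_n}$ of Section \ref{sec:discrete}. Set $\zeta_n(t)=\Phi^{-1}(U_{k+1})$ for $t\in[t_k,t_{k+1})$. For sequences of processes, write $R_n\approx R'_n$ if $\E_n\int_0^T|R_n-R'_n|\wedge1\D t\to0$. This relation is preserved under multiplication by $\theta^\dagger$ or by $\zeta_n$, because their distributions under $\ds t\otimes\P^{\Pi_n}$ do not depend on $n$.

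By \eqref{eq:chain}, we have $\delta_nX(t)=F^{-1}_{\alpha_n(t)}(U_{k+1})$. Here $\alpha_n(t)$ and $\theta_t^n$ are $\G_k$-measurable, and $U_{k+1}$ is independent of $\G_k$. Hence \eqref{eq:quantile} says exactly that $\delta_nX\approx\theta^n\zeta_n$. Together with \eqref{eq:L-X}, $\theta^n\approx\theta$ and $\chi^n\approx\chi$, this gives
\[
\delta_nL\approx\theta^\dagger\delta_nX\approx\theta^\dagger\theta^n\zeta_n\approx\chi\zeta_n\approx\chi^n\zeta_n.
\]
By the Burkholder--Davis--Gundy inequality, the fourth moment of $\delta_nL(t)$ is bounded uniformly in $n$ and $t$. The same is true of $\chi^n_t\zeta_n(t)$. Therefore
\[
\E_n\int_0^T|\delta_nL-\chi^n\zeta_n|^2\D t\to0,\quad\text{and likewise}\quad\E_n\int_0^T|\delta_n\bar L-\bar\chi^n\zeta_n|^2\D t\to0,
\]
with the same process $\zeta_n$ in both limits. By \eqref{eq:grid}, $(L_{t_k})$ and $(\bar L_{t_k})$ are $(\G_k)$-martingales. Using also that $\E_n[\zeta_n(t)^2\mid\G_k]=1$ for $t\in[t_k,t_{k+1})$, we obtain
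\[
\E_n[L_T\bar L_T]=\E_n\int_0^T\delta_nL\,\delta_n\bar L\D t=\E_n\int_0^T\chi^n\bar\chi^n\D t+o(1)=\E_n\int_0^T\chi\bar\chi\D t+o(1).
\]
We apply Lemma \ref{lem:fixed} to $L_T\bar L_T$, and to $\chi_t\bar\chi_t$ for each $t$. This yields \eqref{eq:covariance}.

\emph{Step 3: the common Brownian motion.} We work under $\pi^\kr$. By bicausality, $L$ and $\bar L$ are martingales in the joint filtration. Set $\Lambda=\int_0^\cdot\bar\chi\D L-\int_0^\cdot\chi\D\bar L$. Since $\ds\langle L,\bar L\rangle=\chi\bar\chi\D\langle L,\bar L\rangle$, identity \eqref{eq:covariance} gives
\[
\E[\Lambda_T^2]=2\,\E\int_0^T\chi\bar\chi\D t-2\,\E[L_T\bar L_T]=0.
\]
Thus $\Lambda=0$. Adjoin an independent Brownian motion $B''$ and define
\[
W=L+\int_0^\cdot(1-\chi)\D\bar L+\int_0^\cdot(1-\chi)(1-\bar\chi)\D B''.
\]
The three terms are orthogonal martingales. Their quadratic variations have densities $\chi$, $(1-\chi)\bar\chi$ and $(1-\chi)(1-\bar\chi)$, which sum to one, so $W$ is a Brownian motion. Moreover, $\int_0^\cdot\chi\D W=L$ and $\int_0^\cdot\bar\chi\D W=\bar L+\Lambda=\bar L$. Integrating $\theta$ and $\bar\theta$ against these identities completes the proof.
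\end{proof}

\section{Optimality of the synchronous coupling}\label{sec:main}

We can now prove the main theorem, under the following assumption.

\begin{assumption}\label{ass:sde}
The coefficients $b$ and $\sigma\ge0$ are Borel, $\mu$ is the law of a weak solution of \eqref{eq:sde}, and at least one of the following holds:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} uniqueness in law holds for \eqref{eq:sde};
\item\label{A2} $\mu$ is strong Markov.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that $(b,\sigma,\mu)$ and $(\bar b,\bar\sigma,\nu)$ each satisfy Assumption \ref{ass:sde}. Then $\mu,\nu\in\M$, and the coupling $\pi^\kr$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is bicausal, Markov and synchronous.
\item It attains the value $V_C(\mu,\nu)$ of \eqref{eq:bcot} for every cost satisfying Assumption \ref{ass:cost}.
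\item It is the only optimiser for $\AW_p(\mu,\nu)$ whenever $p>1$ and this distance is finite.
\item If one equation satisfies pathwise uniqueness and the other satisfies uniqueness in law, then it is the only synchronous coupling.
\end{enumerate}
In particular, if \eqref{eq:sde} and \eqref{eq:sde-bar} have unique strong solutions, then the synchronous coupling has properties (i)--(iii).
\end{theorem}

\begin{proof}
Proposition \ref{prop:monotone} gives $\mu,\nu\in\M$. Under $\mu$, the process $M=X-x_0-\int_0^\cdot b_t(X_t)\D t$ is a continuous local martingale with quadratic variation $\int_0^\cdot\sigma_t^2(X_t)\D t$, and similarly under $\nu$. Theorem \ref{thm:sync}, with $\theta_t=\sigma_t(X_t)$ and $\bar\theta_t=\bar\sigma_t(Y_t)$, shows that $\pi^\kr$ is synchronous. The remaining claims in (i)--(iii) are Theorems \ref{thm:kr} and \ref{thm:unique}.

For (iv), suppose that \eqref{eq:sde} satisfies pathwise uniqueness. By Yamada and Watanabe \cite{YW}, uniqueness in law then holds, and there is a Borel map $\Psi$ such that $X=\Psi(W)$ almost surely for every weak solution. By Cherny \cite{Cherny}, uniqueness in law for \eqref{eq:sde-bar} implies that the joint law of $(Y,\bar W)$ is the same for all weak solutions. Every synchronous coupling is the law of $(\Psi(\bar W),Y)$, so there is only one.
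\end{proof}

Each of the three classes in \cite[Theorem 6.1]{HR} consists of equations with unique strong solutions, so Theorem \ref{thm:main} contains that result. The following examples go beyond those classes, and beyond the class of bounded, uniformly non-degenerate equations with pathwise uniqueness.

\begin{example}[CIR model with a threshold payout]
For positive parameters $\kappa,\eta,u,\ell,\gamma,x_0$, consider
\[
\ds X_t=\bigl(\kappa(\eta-X_t)-u\one_{\{X_t\ge\ell\}}\bigr)\D t+\gamma\sqrt{X_t^+}\D W_t.
\]
The drift is discontinuous, and the diffusion is degenerate, unbounded and not Lipschitz. A weak solution is obtained from the CIR process by Girsanov's theorem. Since the drift is decreasing, the argument of \cite{YW} gives pathwise uniqueness. Hence the synchronous coupling with any equation satisfying \ref{A1} is optimal.
\end{example}

\begin{example}[equations without strong solutions]
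Let the coefficients be time-homogeneous, with $\sigma>0$ and $(1+|b|)/\sigma^2$ locally integrable, and suppose that there is no explosion. Then weak existence and \ref{A1} hold by the Engelbert--Schmidt theorem \cite[Chapter 5, Theorem 5.15]{KS}. This covers Barlow's equations \cite{Barlow}, which have no strong solution. For $\ds X_t=\one_{\{X_t\ne0\}}\D W_t$, even uniqueness in law fails, but the sticky Brownian motions \cite{EP} are solutions that satisfy \ref{A2}.
\end{example}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The condition $\sigma\ge0$ is a normalisation, since replacing $\sigma$ by $|\sigma|$ does not change the set of laws of solutions.
\item Theorems \ref{thm:kr} and \ref{thm:unique} apply to all continuous strong Markov laws with deterministic initial value. Theorem \ref{thm:sync} also covers singular drifts, such as those of reflected and skew Brownian motion.
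\item When both equations have unique strong solutions, $\AW_p(\mu,\nu)$ can be computed as in \cite[Section 7]{HR}, by running any two $L^p$-convergent schemes with the same noise. In general, \eqref{eq:values} expresses the value for a cost of type \ref{C1} as a limit of expectations along the chain \eqref{eq:chain}.
\end{enumerate}
\end{remark}

\section{Necessity of the assumptions and counterexamples}\label{sec:sharp}

\subsection{The cost}
We first prove a converse to Theorem \ref{thm:main}(ii).

\begin{proposition}\label{prop:converse}
Let $C\colon\Omega\times\Omega\to\R$ be continuous with polynomial growth. Suppose that the synchronous coupling attains $V_C(\mu,\nu)$ for all initial values and all continuous coefficients that are Lipschitz in space, uniformly in time. Then $C$ is submodular.
\end{proposition}

\begin{proof}
Let $\omega\preceq\omega'$ and $\bar\omega\preceq\bar\omega'$, and set $h=\omega'-\omega$ and $\bar h=\bar\omega'-\bar\omega$. Choose smooth functions $\alpha^n\to\omega$ and $\beta^n\to h$ uniformly, with $\beta^n>0$ on $[0,T]$. Choose $\bar\alpha^n,\bar\beta^n$ in the same way.

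Let $\varsigma(z)=(z(1-z))^+$, and let $Z$ solve $\ds Z=\varsigma(Z)\D B$ on $[0,\infty)$ with $Z_0=1/2$. This is a martingale with values in $[0,1]$. Its quadratic variation is finite, so its limit $Z_\infty$ takes the values $0$ and $1$, each with probability $1/2$. Define
\[
X^n_t=\alpha^n_t+\beta^n_tZ_{n^2t},\qquad Y^n_t=\bar\alpha^n_t+\bar\beta^n_tZ_{n^2t},\qquad\tilde Y^n_t=\bar\alpha^n_t+\bar\beta^n_t(1-Z_{n^2t}).
\]
The process $X^n$ solves \eqref{eq:sde} with $W_t=B_{n^2t}/n$ and the Lipschitz coefficients
\[
b_t(x)=\dot\alpha^n_t+\dot\beta^n_t\,\frac{x-\alpha^n_t}{\beta^n_t},\qquad\sigma_t(x)=n\beta_t^n\,\varsigma\Bigl(\frac{x-\alpha^n_t}{\beta^n_t}\Bigr).
\]
The processes $Y^n$ and $\tilde Y^n$ solve the analogous equation, driven by $W$ and $-W$, respectively. Since $X^n$ and $\tilde Y^n$ generate the same filtration, their joint law is bicausal. Hence $\E[C(X^n,Y^n)]\le\E[C(X^n,\tilde Y^n)]$.

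As $h_0=\bar h_0=0$, the three processes converge uniformly, almost surely, to $\omega+hZ_\infty$, $\bar\omega+\bar hZ_\infty$ and $\bar\omega+\bar h(1-Z_\infty)$. Bounded convergence gives $C(\omega,\bar\omega)+C(\omega',\bar\omega')\le C(\omega,\bar\omega')+C(\omega',\bar\omega)$.
\end{proof}

\begin{example}[the uniform norm]
Let $C(\omega,\bar\omega)=\|\omega-\bar\omega\|^p$ with $p\ge1$. Take non-negative $e_1,e_2\in\Omega$ of norm one, with disjoint supports in $(0,T]$. Then
\[
C(e_2,0)+C(e_1+e_2,e_2)=2>1=C(e_2,e_2)+C(e_1+e_2,0).
\]
Thus $C$ is not submodular, and the synchronous coupling fails to be optimal for some Lipschitz coefficients. See \cite[Section 5]{BKR} for a cost under which the discrete-time Knothe--Rosenblatt rearrangement is not optimal.
\end{example}

\subsection{Well-posedness}
Suppose that pathwise uniqueness fails for \eqref{eq:sde} while \ref{A1} holds, and take \eqref{eq:sde-bar} to be the same equation. Two distinct solutions with the same noise give a synchronous coupling of positive cost, although $\AW_p(\mu,\mu)=0$. So under uniqueness in law alone, one cannot expect every synchronous coupling to be optimal. Our last example shows that, without \ref{A1} and \ref{A2}, there may be no optimal synchronous coupling at all.

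\begin{example}[a Markov strong solution is insufficient for optimality]
Let $\Gamma\subset[1,2]$ be a non-empty perfect set that is linearly independent over $\mathbb Q$; see \cite[Chapter 5]{Rudin} for the existence of such sets. Let $m$ be an atomless law on $\Gamma$, and set $g=F_m^{-1}\circ\Phi$ and $\xi=g(W_1)$. For $t<1$, the function $u_t(w)=\E[g(w+W_1-W_t)]$ is smooth with $u_t'>0$. Take $T=3$ and define the continuous process
\[
X_t=u_t(W_t)\quad\text{for }t<1,\qquad X_t=\xi-(t-1)\xi^2\quad\text{for }t\in[1,3].
\]

For $t\ge1$, let $a_t(x)$ be the least $a\in\Gamma$ with $a-(t-1)a^2=x$, and let $a_t(x)=0$ if there is none. Distinct $a,a'\in\Gamma$ give the same value $x$ only if $(t-1)(a+a')=1$. By linear independence, at most one unordered pair satisfies this for each $t$. Hence $a_t(X_t)=\xi$ almost surely. By It\^o's formula and Fubini's theorem, $X$ is a strong solution of \eqref{eq:sde} with the Borel coefficients
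\[
b_t=0,\quad\sigma_t=u_t'\circ u_t^{-1}\quad\text{for }t<1,\qquad\quad b_t=-a_t^2,\quad\sigma_t=0\quad\text{for }t\ge1,
\]
where $\sigma_t=0$ outside the range of $u_t$. The process $X$ is Markov, because $X_t$ determines $W_t$ for $t<1$ and determines $\xi$ for $t\ge1$.

Let \eqref{eq:sde-bar} be the equation $\ds Y=\ds\bar W$ with $y_0=0$. In any synchronous coupling, $Y=\int_0^\cdot\sigma_t(X_t)^{-1}\D X_t$ on $[0,1]$, and the later increments of $Y$ are independent of $X$. So $\Law(X,W)$ is the only synchronous coupling. Set $\lambda=\E[\xi W_1]>0$. For $t\le1$, we have $\E[X_tW_t]=\E[\xi W_t]=\lambda t$. Since $a\mapsto a^2-2a$ is increasing on $[1,2]$, we have $\E[\xi^2W_1]\ge2\lambda$, and so $\E[X_tW_t]\le\lambda(3-2t)$ for $t\ge1$. Therefore
\[
\int_0^3\E[X_tW_t]\D t\le\frac\lambda2-2\lambda<0.
\]
Under the product coupling, which is bicausal, this integral is zero. Hence the synchronous coupling does not attain $\AW_2$.
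\end{example}

\appendix
\section{Proofs from Section \ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
The claim holds for bounded continuous $G$ and $H$, and such functions are dense in $L^2(\mu)$ and $L^2(\nu)$. By the Cauchy--Schwarz inequality, the error made in approximating $G$ and $H$ is small uniformly over $\cpl(\mu,\nu)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frechet}]
(i) The quantile coupling gives $(z,\infty)\times(\bar z,\infty)$ the mass $\alpha((z,\infty))\wedge\beta((\bar z,\infty))$, which is the largest possible.

(ii) Replacing $c$ by $c(x,y)-c(x,0)-c(0,y)+c(0,0)$ changes both integrals by the same finite amount, so we may assume that $c$ vanishes on the axes. By submodularity, $|c|$ is then increasing in $|x|$ and in $|y|$ on each quadrant. With $\kappa_R(x)=(-R)\vee x\wedge R$, the functions $c_R(x,y)=c(\kappa_Rx,\kappa_Ry)$ are thus dominated by $|c|$, and they converge pointwise to $c$. It suffices to treat $c_R$.

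For $x\le x'$, the function $y\mapsto c(x',y)-c(x,y)$ is decreasing and vanishes at zero. Hence $\ell(x)=c(x,-R)-c(x,R)$ is increasing, and
\[
|c(x',y)-c(x,y)|\le\ell(x')-\ell(x)\quad\text{for }|y|\le R.
\]
Given $\varepsilon>0$, split $[-R,R]$ into finitely many intervals, possibly single points, on which $\ell$ oscillates by at most $\varepsilon$. Choose a point in each, and let $r(x)$ be the point chosen in the interval containing $\kappa_Rx$. Define $\bar r$ in the same way for the second variable. Then $|c_R(x,y)-c(r(x),\bar r(y))|\le2\varepsilon$. The maps $r,\bar r$ are increasing with finite range, so telescoping gives
\[
c(r(x),\bar r(y))=\varphi(x)+\bar\varphi(y)-\sum_{i,j}\lambda_{ij}\one_{A_i}(x)\one_{B_j}(y).
\]
Here $\varphi,\bar\varphi$ are bounded and Borel, the sum is finite, $A_i,B_j$ are open or closed upper half-lines, and $\lambda_{ij}\ge0$ by \eqref{eq:submodular}. The inequality $\gamma(A_i\times B_j)\le\gamma'(A_i\times B_j)$ extends from open to closed half-lines by taking limits. Integrating and letting $\varepsilon\to0$ proves (ii).

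(iii) Set $J_{z,\bar z}(x,y)=\one_{\{x\le z,\,y>\bar z\}}+\one_{\{y\le z,\,x>\bar z\}}$. Then $|x-y|=\int J_{z,z}(x,y)\D z$ and, for $p>1$,
\[
|x-y|^p=p(p-1)\iint_{z<\bar z}(\bar z-z)^{p-2}J_{z,\bar z}(x,y)\D z\D\bar z.
\]
As the marginals agree, each of the two events in $J_{z,\bar z}$ has no more mass under $\gamma'$ than under $\gamma$. The inequality follows from Tonelli's theorem. In the case of finite equality with $p>1$, the measures $\gamma$ and $\gamma'$ agree on $(z,\infty)\times(\bar z,\infty)$ for almost every $(z,\bar z)\in\R^2$. By right-continuity they agree on all quadrants, and so $\gamma=\gamma'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ae}]
For $r\in\mathbb Q$, let $a_r\in\Rb$ be the $m$-essential infimum of the set $\{g>r\}$, and let $a_r'\in\Rb$ be the $m$-essential supremum of the set $\{g\le r\}$. If $a_r<z<a'_r$, then $\{g>r\}\cap(-\infty,z)$ and $\{g\le r\}\cap(z,\infty)$ both have positive measure, contrary to the hypothesis. Thus $a_r'\le a_r$. Remove from $\R$ the null sets $\{g>r\}\cap(-\infty,a_r)$ and $\{g\le r\}\cap(a_r',\infty)$, for all $r\in\mathbb Q$. If $x,x'$ remain and $g(x)>g(x')$, choose a rational $r$ between these two values. Then $x\ge a_r\ge a_r'\ge x'$.
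\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:increments}]
(i) The processes $t\mapsto\varepsilon^{-1}\int_{(t-\varepsilon)^+}^t\theta_s\D s$ are non-negative, $\mathcal H$-adapted and almost surely continuous, and they are bounded by one if $\theta$ is. As $\varepsilon\to0$, they converge to $\theta$ in $L^2([0,T])$, almost surely. For fixed $\varepsilon$, their left-endpoint step approximations along $\Pi_n$ converge uniformly, almost surely. Since convergence in probability is metrisable, letting $\varepsilon=\varepsilon_n\to0$ sufficiently slowly gives $\theta^n$.

(ii) The integral $\int_0^T|\delta_nA|\D t$ is at most $|\Pi_n|^{1/2}$ times the total variation of $A$, and so tends to zero almost surely. Let $\tau_n$ be the first time at which $\int_0^\cdot|\theta-\theta^n|^2\D t$ reaches one, with $\tau_n=\infty$ if this does not happen. Set $R^n=\int_0^{\cdot\wedge\tau_n}(\theta-\theta^n)\D B$. Then $\P(\tau_n\le T)\to0$ and, by It\^o's isometry,
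\[
\E\int_0^T|\delta_nR^n|^2\D t=\E\bigl[|R^n_T|^2\bigr]=\E\biggl[1\wedge\int_0^T|\theta-\theta^n|^2\D t\biggr]\to0.
\]
On $\{\tau_n>T\}$ we have $\delta_nZ-\theta^n\delta_nB=\delta_nA+\delta_nR^n$, which proves the first convergence. The second follows because $\theta^n-\theta\to0$ in measure and $\delta_nB(t)$ is standard normal for all $n$ and $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBBE} J.~Backhoff-Veraguas, D.~Bartl, M.~Beiglb\"ock, and M.~Eder. Adapted Wasserstein distances and stability in mathematical finance. \emph{Finance Stoch.}, 24:601--632, 2020.

\bibitem{BBLZ} J.~Backhoff-Veraguas, M.~Beiglb\"ock, Y.~Lin, and A.~Zalashko. Causal transport in discrete time and applications. \emph{SIAM J. Optim.}, 27:2528--2562, 2017.

\bibitem{BKR} J.~Backhoff-Veraguas, S.~K\"allblad, and B.~A. Robinson. Adapted Wasserstein distance between the laws of SDEs. arXiv:2209.03243.

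\bibitem{Barlow} M.~T. Barlow. One dimensional stochastic differential equations with no strong solution. \emph{J. London Math. Soc.}, 26:335--347, 1982.

\bibitem{BF} J.~B\'erard and B.~Fr\'enais. The comonotone flow of a stochastically monotone Feller process on the real line. arXiv:2311.18391.

\bibitem{BT} J.~Bion-Nadal and D.~Talay. On a Wasserstein-type distance between solutions to stochastic differential equations. \emph{Ann. Appl. Probab.}, 29:1609--1639, 2019.

\bibitem{BJ} C.~Boubel and N.~Juillet. The Markov-quantile process attached to a family of marginals. arXiv:1804.10514.

\bibitem{CSS} S.~Cambanis, G.~Simons, and W.~Stout. Inequalities for $Ek(X,Y)$ when the marginals are fixed. \emph{Z. Wahrsch. Verw. Gebiete}, 36:285--294, 1976.

\bibitem{Cherny} A.~S. Cherny. On the uniqueness in law and the pathwise uniqueness for stochastic differential equations. \emph{Theory Probab. Appl.}, 46:406--419, 2002.

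\bibitem{EP} H.-J. Engelbert and G.~Peskir. Stochastic differential equations for sticky Brownian motion. \emph{Stochastics}, 86:993--1021, 2014.

\bibitem{HR} M.~Hitz and B.~A. Robinson. Bicausal optimal transport for SDEs with irregular coefficients. arXiv:2403.09941.

\bibitem{Hobson} D.~G. Hobson. Volatility misspecification, option pricing and superreplication via coupling. \emph{Ann. Appl. Probab.}, 8:193--205, 1998.

\bibitem{JL} Y.~Jiang and F.~R. Lim. Stability, discretization, and optimality of continuous-time causal optimal transport. arXiv:2611.00353.

\bibitem{KS} I.~Karatzas and S.~E. Shreve. \emph{Brownian Motion and Stochastic Calculus}. Springer, second edition, 1991.

\bibitem{Lowther} G.~Lowther. Properties of expectations of functions of martingale diffusions. arXiv:0801.0330.

\bibitem{Rudin} W.~Rudin. \emph{Fourier Analysis on Groups}. Interscience, 1962.

\bibitem{Ru} L.~R\"uschendorf. The Wasserstein distance and approximation theorems. \emph{Z. Wahrsch. Verw. Gebiete}, 70:117--129, 1985.

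\bibitem{Tchen} A.~H. Tchen. Inequalities for distributions with given marginals. \emph{Ann. Probab.}, 8:814--827, 1980.

\bibitem{YW} T.~Yamada and S.~Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.}, 11:155--167, 1971.

\end{thebibliography}

\end{document}
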